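\documentclass[a4paper]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{definition}{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\NPBPP}{\ensuremath{\mathrm{NP}\subseteq\mathrm{BPP}}}

\title{Edge-Disjoint Clique Packing is Almost as Hard\\ to Approximate as Set Packing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  Packing edge-disjoint copies of $K_r$ is a special case of $\binom r2$-Set Packing, and hence has an $O(r^2)$-approximation.  Guruswami and Lee, and later Guruswami and Sandeep, asked for its approximability; known techniques give a lower bound of only $\Omega(r)$.  We determine the answer up to a logarithmic factor: unless \NPBPP, every polynomial-time algorithm has ratio $\Omega(r^2/\log r)$.  Our reduction from Label Cover uses a gadget in which every vertex acts as a universal vertex for the cliques through it.  It extends to edge-disjoint packing of almost every pattern graph, and to matching in $\ell$-blown-up hypergraphs for every fixed $\ell\ge 2$.

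  Finally, we show that no gadget of this kind can make much more than half of its inconsistent pairs conflict, which is the source of the logarithmic loss.
\end{abstract}

\section{Introduction}

For a fixed graph~$H$, the \emph{$H$-Edge Packing} problem asks for a maximum number of pairwise edge-disjoint copies of~$H$ in a given graph.
The basic case is $H=K_r$, the complete graph on $r$ vertices.
Here the task is to find as many $r$-cliques as possible such that no two have more than one vertex in common.
The problem is NP-hard for every $r\ge 3$~\cite{holyer}.

A more general problem is \emph{$k$-Set Packing}, which asks for a maximum number of pairwise disjoint sets in a family of $k$-sets.
Viewing a clique as a set of edges makes $K_r$-Edge Packing a special case with $k=\binom r2$.
Local search approximates $k$-Set Packing within $k/2+\epsilon$~\cite{hurkens-schrijver}, and with larger swaps within $(k+1)/3+\epsilon$~\cite{cygan}.
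The resulting ratio of about $r^2/6$ is, to our knowledge, the best one known for $K_r$-Edge Packing.
For $k$-Set Packing itself, the order of the ratio is settled.
Hazan et al.~\cite{hazan} proved a lower bound of $\Omega(k/\log k)$, and Lee et al.~\cite{lst} improved it to $\Omega(k)$ unless \NPBPP, even for $k$-partite instances.

It is natural to ask whether the structure of a graph makes packing easier.
For \emph{vertex}-disjoint packing, Guruswami and Lee~\cite{guruswami-lee} showed that it helps very little: every $2$-connected pattern on $k$ vertices is hard to pack within a factor of $\Omega(k/\log^7 k)$.
They left the edge version open~\cite[Section~1.3]{guruswami-lee}.
Guruswami and Sandeep~\cite[Section~1.5]{guruswami-sandeep} asked specifically for the approximability of packing edge-disjoint cliques, and whether better algorithms exist than for set packing.

Little is known on the negative side.
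The problem is APX-hard~\cite{feder-subi}, and a lower bound of $\Omega(r)$ follows easily from~\cite{lst}; see Corollary~\ref{cor:apex}.
Even the exponent of $r$ in the optimal ratio was thus undetermined.
We show that it is~$2$.

\begin{theorem}\label{thm:main}
  There is a constant $\gamma>0$ such that the following holds for every sufficiently large~$r$.
  Unless \NPBPP, no polynomial-time algorithm approximates $K_r$-Edge Packing within a factor of $\gamma r^2/\log r$.
\end{theorem}

The linear lower bound uses the idea behind the recent hardness result of Cao and Xu~\cite{cao-xu} for Cluster Deletion.
They add universal vertices to a graph, so that a problem about vertices becomes a problem about the edges to the new vertices.
(Kortsarz et al.~\cite{kln} had earlier transferred the hardness of Vertex Cover to covering triangles by edges.)
The idea has a direct analogue for packing.
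For example, the triangles $\{1,2,3\}$ and $\{3,4,5\}$ share a vertex but no edge.
After we add a universal vertex~$z$ to both, they compete for the edge~$3z$.
This gives the lower bound $\Omega(r)$, and no more, because only the $r-1$ edges at~$z$ are contested in each clique.
Adding a huge number of universal vertices does not help either: on $n$-vertex graphs, the optimum is within $o(n^2)$ of the value of a linear program~\cite{haxell-rodl}.

Our main reduction uses a different gadget, in which \emph{all} vertices can be viewed as playing the role of~$z$ simultaneously.
The gadget of Lee et al.~\cite{lst} consists of the lines of the plane~$\F_q^2$.
A slope encodes a label, lines with the same slope are disjoint, and lines with different slopes meet.
We replace lines by parabolas $y=ax^2+bx+c$, with the label encoded by~$a$.
The parabolas through the origin have the form $y=x(ax+b)$, and for $x\ne 0$ the substitution $y\mapsto y/x$ turns them into lines of slope~$a$.
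Hence they form the line gadget, less one column, joined with the origin as a universal vertex.
The same is true at each of the $q^2$ points.
As a result, one label accommodates $q^2$ edge-disjoint cliques of size~$q$, instead of~$q$ such cliques.

The price is that two parabolas with different labels share an edge only about half of the time.
We show that $O(\log q)$ parabolas together still exclude almost all parabolas with another label, and that this suffices for decoding.
Let $\nu_r(G)$ denote the maximum number of edge-disjoint copies of $K_r$ in~$G$.

\begin{theorem}\label{thm:reduction}
  For every sufficiently large~$r$, there are a number $g=\Omega(r^2/\log r)$ and a randomized polynomial-time algorithm that maps a 3-CNF formula to a graph~$G$ and an integer~$\sigma\ge 1$ such that, with probability at least~$0.9$,
  \begin{itemize}
  \item $\nu_r(G)\ge g\sigma$ if the formula is satisfiable; and
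  \item $\nu_r(G)<\sigma$ otherwise.
  \end{itemize}
\end{theorem}

Besides the line gadget, we borrow the random sparsification of constraint satisfaction problems used in~\cite{lee-manurangsi,lst}.
The reduction is not limited to cliques.

\begin{theorem}\label{thm:almost-all}
  There is a constant $\gamma>0$ such that the following holds for a $1-o(1)$ fraction of the graphs~$H$ on the vertex set $\{1,\ldots,r\}$, as $r\to\infty$.
  Unless \NPBPP, no polynomial-time algorithm approximates $H$-Edge Packing within a factor of $\gamma |E(H)|/\log |E(H)|$.
\end{theorem}

Guruswami and Sandeep~\cite{guruswami-sandeep} raised their question more generally for matching in \emph{$\ell$-blown-up hypergraphs}.
In this problem, we are given a family of $r$-sets and look for a largest subfamily in which no two sets have $\ell$ points in common.
The greedy algorithm has ratio~$\binom r\ell$, and this too is optimal up to a logarithmic factor.

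\begin{theorem}\label{thm:blown-up}
  For every fixed $\ell\ge 2$, there is a constant $\gamma>0$ such that the following holds for every sufficiently large~$r$.
  Unless \NPBPP, no polynomial-time algorithm approximates matching in $\ell$-blown-ups of $r$-uniform hypergraphs within a factor of $\gamma r^\ell/\log r$.
\end{theorem}

None of these results uses the Unique Games Conjecture.
We do not know whether the logarithmic factor can be removed; Section~\ref{sec:limit} explains where it comes from.

\section{The Reduction from Label Cover}\label{sec:reduction}

We write $[n]=\{1,\ldots,n\}$.
A family of sets, possibly with repeated members, is \emph{$s$-partite} if its ground set can be split into $s$ parts such that every member has exactly one point in each part.
A \emph{packing} is a subfamily in which any two members share at most one point.
The first observation lets us work with set families instead of graphs.

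\begin{proposition}\label{prop:private}
  Let $\mathcal S$ be an $s$-partite family, and let $r>s$.
  Enlarge each member of~$\mathcal S$ by $r-s$ new private vertices, and let $G$ be the union of the complete graphs on the enlarged members.
  Then $\nu_r(G)$ is the maximum size of a packing in~$\mathcal S$.
\end{proposition}
\begin{proof}
  The non-private vertices induce an $s$-colorable graph, so every $r$-clique of~$G$ contains a private vertex.
  The closed neighborhood of this vertex is an enlarged member, which has exactly $r$ vertices.
  Thus the $r$-cliques of~$G$ are precisely the enlarged members.
  Two of them share an edge if and only if the original members share two points.
\end{proof}

One universal vertex now gives the linear bound.

\begin{corollary}\label{cor:apex}
  Unless \NPBPP, every polynomial-time approximation algorithm for $K_r$-Edge Packing has ratio $\Omega(r)$.
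\end{corollary}
\begin{proof}
  Take an $(r-2)$-partite instance of set packing from~\cite{lst}, and add the same new point to all its members.
  The result is $(r-1)$-partite, and its packings correspond to the subfamilies of pairwise disjoint sets in the original instance.
  Apply Proposition~\ref{prop:private}.
\end{proof}

We next describe the gadget.
Let $q$ be an odd prime.
For $a\in\F_q\setminus\{0\}$, let $\cP_a$ be the family of the $q^2$ \emph{parabolas}
\[
  \{(x,\,ax^2+bx+c)\mid x\in\F_q\},\qquad b,c\in\F_q.
\]
We call $a$ the \emph{label} of these parabolas.
Two distinct parabolas with the same label share at most one point, since their difference is a nonzero polynomial of degree at most one.

For different labels, we use Weil's bound~\cite[Theorem~5.41]{lidl-niederreiter}.
Let $\chi$ be the quadratic character of~$\F_q$.
If $h\in\F_q[c]$ is a squarefree polynomial of degree $m\ge 1$, then $\left|\sum_{c\in\F_q}\chi(h(c))\right|\le (m-1)\sqrt q$.
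For fixed~$b$, the following argument is the one that Graham and Spencer~\cite{graham-spencer} used for Paley tournaments.

\begin{lemma}\label{lem:parabolas}
  Let $q$ be a sufficiently large prime, let $L=\lceil \frac14\log_2 q\rceil$, and let $a\in\F_q\setminus\{0\}$.
  Fix $L$ distinct parabolas, none with label~$a$.
  A uniformly random parabola of~$\cP_a$ shares at most one point with each of them with probability at most~$q^{-1/5}$.
\end{lemma}
\begin{proof}
  Let the fixed parabolas have coefficients $(a_i,b_i,c_i)$, where $i\in[L]$.
  The parabola $(a,b,c)$ shares two points with the $i$th one if and only if $\chi(\Delta_i)=1$, where
  \[
    \Delta_i=(b-b_i)^2-4(a-a_i)(c-c_i)=-4(a-a_i)\bigl(c-\rho_i(b)\bigr),
    \qquad
    \rho_i(b)=c_i+\frac{(b-b_i)^2}{4(a-a_i)}.
  \]
  The quadratic polynomial $\rho_i$ determines $(a_i,b_i,c_i)$, so $\rho_1,\ldots,\rho_L$ are distinct.
  Hence they take pairwise distinct values at all but at most $L^2$ elements~$b$.

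  Fix a non-exceptional~$b$.
  For every nonempty $I\subseteq[L]$, the product $\prod_{i\in I}\Delta_i$ is a squarefree polynomial in~$c$ of degree~$|I|$.
  There are $L$ values of $c$ at which some $\Delta_i$ vanishes.
  Expanding the product below and applying Weil's bound, we see that the number of $c$ with $\chi(\Delta_i)\ne1$ for all $i$ is at most
  \[
    L+2^{-L}\sum_{c\in\F_q}\prod_{i=1}^L\bigl(1-\chi(\Delta_i)\bigr)
    \le L+2^{-L}q+L\sqrt q.
  \]
  Therefore, the probability in question is at most
  \[
    \frac{L^2}{q}+\frac Lq+q^{-1/4}+\frac{L}{\sqrt q}\le q^{-1/5}.\qedhere
  \]
\end{proof}

An instance of \emph{Label Cover} over~$[p]$ consists of a biregular bipartite multigraph $(U,V,E)$ and a map $\pi_e\colon[p]\to[p]$ for each edge~$e$.
A labeling $\lambda\colon U\cup V\to[p]$ \emph{satisfies} an edge $e=uv$, with $u\in U$ and $v\in V$, if $\pi_e(\lambda(u))=\lambda(v)$.
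The \emph{value} of the instance is the largest fraction of edges satisfied by one labeling.
The following is the standard consequence of the PCP theorem and parallel repetition; see~\cite{feige} for biregularity.

\begin{theorem}[\cite{almss,raz}]\label{thm:label-cover}
  There is a constant $\alpha\in(0,1]$ such that, for every sufficiently large integer~$p$, it is NP-hard to distinguish Label Cover instances over~$[p]$ of value~$1$ from those of value at most~$p^{-\alpha}$.
\end{theorem}

Let $J=\lceil 400/\alpha\rceil$, which is an absolute constant, and let $r$ be sufficiently large.
By Bertrand's postulate, there is a prime~$q$ with $r/(8J)\le q\le r/(4J)$.
Set
\[
  p=\lfloor q^{1/80}\rfloor,\qquad
  Q=q^2,\qquad
  L=\left\lceil \tfrac14\log_2 q\right\rceil,\qquad
  d=\left\lfloor \frac{Q}{100J}\right\rfloor.
\]
We regard the labels in $[p]$ as distinct nonzero elements of~$\F_q$.
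For a Label Cover instance $(U,V,E)$ over~$[p]$, we further set
\[
  W=100J^2d\,|U||V|,\qquad M=dW,\qquad \sigma=32LW.
\]

\begin{definition}[Construction]
  There are $2J$ \emph{positions}, namely $(j,U)$ and $(j,V)$ for $j\in[J]$.
  Each position has $W$ copies of~$\F_q^2$, called \emph{planes}, and all planes are disjoint.
  The planes at position $(j,U)$ are divided evenly among the vertices of~$U$, and those at $(j,V)$ evenly among the vertices of~$V$.

  We create $M$ \emph{tests}.
  Each test has two new points, its \emph{anchors}, and makes the following choices, uniformly and independently, for every $j\in[J]$:
  \begin{itemize}
  \item an edge $e_j=u_jv_j$ of the instance;
  \item a plane $A_j$ of $u_j$ at position $(j,U)$, and a plane $B_j$ of $v_j$ at position $(j,V)$; and
  \item in each of the planes $A_j$ and $B_j$, one parabola of~$\cP_a$ for every $a\in[p]$.
  \end{itemize}
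  For every vector $(a_1,\ldots,a_J)\in[p]^J$, the test has one \emph{candidate}.
  It is the union of the two anchors and, for all $j\in[J]$, the chosen parabola with label $a_j$ in~$A_j$ and the chosen parabola with label $\pi_{e_j}(a_j)$ in~$B_j$.
  Let $\mathcal S$ be the family of the candidates of all tests.
\end{definition}

Group the points of the planes by position and $x$-coordinate, and let the first and the second anchors form two more parts.
This shows that $\mathcal S$ is $(2Jq+2)$-partite, and $2Jq+2<r$.
Because of the anchors, a packing contains at most one candidate of each test.
By biregularity, the plane that a test chooses at a given position is uniform among all $W$ planes there.

\begin{proposition}\label{prop:completeness}
  If the instance has value~$1$, then with probability at least $0.9$, the family $\mathcal S$ has a packing of size at least $M/2$.
\end{proposition}
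\begin{proof}
  Let $\lambda$ satisfy all edges.
  From each test, take the candidate with $a_j=\lambda(u_j)$ for all~$j$.
  In every plane of a vertex~$w$, these candidates use only parabolas with label~$\lambda(w)$.
  Thus two of them can share two points only if
  \begin{enumerate}
  \item[(a)] they use the same parabola in the same plane; or
  \item[(b)] they use the same plane at two different positions.
  \end{enumerate}
  For two given tests, (a) has probability at most $2J/(WQ)$.
  For (b), there are at most $2J^2$ pairs of positions.
  The planes agree at the first position with probability $1/W$, and then at the second with conditional probability at most $\max(|U|,|V|)/W$.
  Hence the probability that a given test is involved in (a) or~(b) is at most
  \[
    M\left(\frac{2J}{WQ}+\frac{2J^2|U||V|}{W^2}\right)
    =\frac{2Jd}{Q}+\frac{2J^2d\,|U||V|}{W}\le 0.04.
  \]
  By Markov's inequality, with probability at least $0.9$, at most half of the tests are involved.
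  The candidates taken from the other tests form a packing.
\end{proof}

For the converse, we decode a labeling of the planes from any large packing.
A \emph{selection} is a choice of $\sigma$ distinct tests and one vector of $[p]^J$ for each of them; it specifies $\sigma$ candidates.
A \emph{use} is a pair consisting of a selected candidate and a position.
Each use has a plane, a label, and a parabola.
We order the tests once and for all, and order the uses of each plane accordingly.
A use is \emph{early} if it is among the first $2L$ uses of its plane.
It is \emph{opposed} if at least $L$ earlier uses of its plane have labels different from its own.
Neither notion depends on the random choice of parabolas.

\begin{lemma}\label{lem:opposed}
  With probability at least $1-q^{-\sigma}$, every selection that forms a packing has fewer than $J\sigma/8$ opposed uses.
\end{lemma}
\begin{proof}
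  Condition on the edges and planes chosen by all tests, and fix a selection with at least $J\sigma/8$ opposed uses.
  Reveal the parabolas of its uses one at a time, test by test, and stop as soon as two parabolas in the same plane share two points.

  Suppose that we reach an opposed use with label~$a$.
  At least $L$ parabolas with other labels have already been revealed in its plane, and they are distinct because we have not stopped.
  The new parabola is uniform in~$\cP_a$ and independent of everything revealed so far.
  By Lemma~\ref{lem:parabolas}, we continue with probability at most~$q^{-1/5}$.
  Therefore, the selection forms a packing with probability at most~$q^{-J\sigma/40}$.

  Since $\mathrm{e}M/\sigma\le Q$, the number of selections is at most $\binom M\sigma p^{J\sigma}\le (Qp^J)^\sigma$.
  The lemma follows from the union bound and
  \begin{equation}\label{eq:first}
    Q\,p^J q^{-J/40}\le Q\,q^{-J/80}\le q^{-1}.\qedhere
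  \end{equation}
\end{proof}

Let $f$ assign a label in $[p]$ to each of the $2JW$ planes.
We say that $f$ \emph{passes} a test if $\pi_{e_j}(f(A_j))=f(B_j)$ for at least $J/2$ indices~$j$.

\begin{lemma}\label{lem:sampling}
  If the instance has value at most~$p^{-\alpha}$, then with probability at least $1-p^{-W}$, every labeling of the planes passes fewer than $\sigma/2$ tests.
\end{lemma}
\begin{proof}
  Fix $f$ and~$j$.
  Give each vertex of $U\cup V$ the label of a random one of its planes at position $(j,U)$ or $(j,V)$.
  The probability that a test has $\pi_{e_j}(f(A_j))=f(B_j)$ equals the expected fraction of edges satisfied by this random labeling, and hence is at most~$p^{-\alpha}$.
  These events are independent over all tests and indices.
  Thus $f$ passes each test, independently, with probability at most $\theta=2^Jp^{-\alpha J/2}$.
  As $q\le p^{81}$ for large~$r$, and $\alpha J/2\ge 200$, we have
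  \begin{equation}\label{eq:second}
    Q\theta\le p^{162}\cdot 2^J p^{-200}\le p^{-1}.
  \end{equation}
  Since $2\mathrm{e}M/\sigma\le Q$, the probability that $f$ passes at least $\sigma/2$ tests is at most
  \[
    \binom{M}{\sigma/2}\theta^{\sigma/2}\le (Q\theta)^{\sigma/2}\le p^{-16LW}.
  \]
  There are $p^{2JW}$ choices of~$f$, and $L\ge J$ for large~$r$.
  The union bound completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
  Apply Theorem~\ref{thm:label-cover} to the formula, construct~$\mathcal S$, and let $G$ be the graph given by Proposition~\ref{prop:private}.
  There are $Mp^J$ candidates, which is $O(|U||V|)$ for fixed~$r$, so the construction takes polynomial time.
  Let
  \[
    g=\frac{M}{2\sigma}=\frac{d}{64L}=\Omega\left(\frac{r^2}{\log r}\right).
  \]
  If the formula is satisfiable, then Proposition~\ref{prop:completeness} gives $\nu_r(G)\ge g\sigma$ with probability at least~$0.9$.

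  Now suppose that it is not.
  With probability at least $1-q^{-\sigma}-p^{-W}\ge 0.9$, the conclusions of Lemmas~\ref{lem:opposed} and~\ref{lem:sampling} both hold.
  Assume that they do and, for contradiction, that $\mathcal S$ has a packing of size~$\sigma$.
  Its members come from distinct tests, so they form a selection.

  For each plane~$P$, let $f(P)$ be the label carried by more than $L$ of the first $2L$ uses of~$P$; if there is no such label, choose $f(P)$ arbitrarily.
  Consider a use of~$P$ that is neither early nor opposed.
  Fewer than $L$ of the first $2L$ uses of $P$ disagree with it, and hence its label is~$f(P)$.

  There are at most $2L\cdot 2JW=J\sigma/8$ early uses, and fewer than $J\sigma/8$ opposed uses.
  Call an index $j$ \emph{spoiled} for a selected candidate if its use at $(j,U)$ or at $(j,V)$ is early or opposed.
  The total number of spoiled indices is less than $J\sigma/4$.
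  Thus more than $\sigma/2$ selected candidates have at most $J/2$ spoiled indices.
  For an unspoiled index~$j$, we have $f(A_j)=a_j$ and $f(B_j)=\pi_{e_j}(a_j)$.
  Therefore, $f$ passes more than $\sigma/2$ tests, contradicting Lemma~\ref{lem:sampling}.
  We conclude that $\nu_r(G)<\sigma$.
\end{proof}

A $g$-approximation algorithm returns at least $\sigma$ cliques when $\nu_r(G)\ge g\sigma$, and it cannot do so when $\nu_r(G)<\sigma$.
It would thus put 3-SAT in BPP, which proves Theorem~\ref{thm:main}.

\section{Further consequences and discussion}

Both extensions keep the reduction and replace only the parabolas.

\subsection{A more flexible gadget}

Fix $\ell\ge2$.
A \emph{curve} is the graph of a function $\F_q\to\F_q$.
A family $\Gamma$ of $\ell$-subsets of~$\F_q$ is \emph{rich} if it contains at least a third of all $\ell$-subsets, and every set of at least $\sqrt q$ elements contains a member of~$\Gamma$.
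Two curves \emph{clash} if their functions agree on all elements of some member of~$\Gamma$.

\begin{lemma}\label{lem:curves}
  Let $q$ be a sufficiently large prime, let $\Gamma$ be rich, let $p\le q$, and let $L=\lceil 5\,\ell!\ln q\rceil$.
  There are families $\cP_1,\ldots,\cP_p$, each of $q^\ell$ curves, with the following properties.
  \begin{enumerate}
  \item[(i)] Two distinct curves of the same family share fewer than $\ell$ points.
  \item[(ii)] For any $a\in[p]$ and any $L$ pairwise non-clashing curves from the other families, at most a $q^{-1/5}$ fraction of~$\cP_a$ clashes with none of them.
  \end{enumerate}
\end{lemma}
\begin{proof}
  For each $a\in[p]$ and $x\in\F_q$, choose an independent uniform permutation $\phi_{a,x}$ of~$\F_q$.
  Let $\cP_a$ consist of the functions $x\mapsto\phi_{a,x}(h(x))$, where $h$ ranges over the polynomials of degree less than~$\ell$.
  Property~(i) always holds.

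  For~(ii), fix $a$, condition on the permutations of the other families, and fix pairwise non-clashing curves $y_1,\ldots,y_L$ from those families.
  Any two of them agree on fewer than $\sqrt q$ elements.
  Thus they take pairwise distinct values on a set $X$ of at least $q-L^2\sqrt q$ elements.
  For large~$q$, at least $\frac14\binom q\ell$ members of $\Gamma$ lie inside~$X$.

  For a fixed polynomial~$h$, the corresponding curve~$y$ of $\cP_a$ is a uniformly random function.
  The set $X_i=\{x\in X\mid y(x)=y_i(x)\}$ is a member of~$\Gamma$ with probability at least
  \[
    \frac14\binom q\ell q^{-\ell}\left(1-\frac1q\right)^{q}\ge\frac{1}{20\,\ell!}.
  \]
  The events $x\in X_i$ are mutually exclusive for fixed~$x$, and independent for different~$x$.
  Hence their indicators are negatively associated~\cite{joag-dev-proschan}.
  The events ``$X_i$ contains no member of~$\Gamma$'' are decreasing and depend on disjoint sets of these indicators.
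  So the probability that they all hold is at most the product of their probabilities, which is at most $(1-1/(20\,\ell!))^L\le q^{-1/4}$.

  Let $Z$ be the number of curves in $\cP_a$ that clash with no~$y_i$.
  We have shown that $\mathbb E[Z]\le q^{\ell-1/4}$.
  Changing one permutation $\phi_{a,x}$ matters only for the curves that agree with some $y_i$ at $x$ before or after the change, and there are at most $2Lq^{\ell-1}$ of them.
  By McDiarmid's inequality~\cite{mcdiarmid},
  \[
    \Pr\left[Z>2q^{\ell-1/4}\right]\le\exp\left(-\frac{\sqrt q}{2L^2}\right).
  \]
  There are at most $p\,(pq^\ell)^L=\exp(O(\log^2q))$ choices of $a$ and $y_1,\ldots,y_L$.
  Since $2q^{-1/4}\le q^{-1/5}$ for large~$q$, property~(ii) holds with positive probability.
\end{proof}

The size of these families depends only on $r$ and~$\ell$, so a reduction can have them built in.

\subsection{Blown-up hypergraphs}

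\begin{proof}[Proof of Theorem~\ref{thm:blown-up}]
  We repeat the construction with $J=\lceil 200\ell/\alpha\rceil$, with $Q=q^\ell$, and with $\ell$ anchors for each test.
  The families $\cP_a$ and the number $L$ are taken from Lemma~\ref{lem:curves}, where $\Gamma$ consists of all $\ell$-subsets.
  The other parameters are defined by the same formulas as before.
  Each candidate is padded to size~$r$ with private points, and a packing is now a subfamily in which no two members share $\ell$ points.

  By property~(i), the events (a) and~(b) in the proof of Proposition~\ref{prop:completeness} are still the only ways in which two of the chosen candidates can conflict.
  That proof is therefore unchanged.
  In Lemma~\ref{lem:opposed}, we stop as soon as two curves in one plane clash, and we use property~(ii) in place of Lemma~\ref{lem:parabolas}.
  Inequalities \eqref{eq:first} and~\eqref{eq:second} become
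  \[
    Q\,q^{-J/80}\le q^{\ell-5\ell/2}\le q^{-1}
    \quad\text{and}\quad
    Q\theta\le p^{81\ell}\cdot2^Jp^{-100\ell}\le p^{-1}.
  \]
  The decoding is the same, and the resulting gap is $d/(64L)=\Omega(r^\ell/\log r)$.
\end{proof}

\subsection{Other pattern graphs}

A graph is a \emph{core} if every homomorphism from it to itself is an automorphism.
Almost all graphs are cores~\cite{hell-nesetril}.

\begin{proof}[Proof of Theorem~\ref{thm:almost-all}]
  Let $H$ be a uniformly random graph on~$[r]$, and let $J$ and $q$ be as in Section~\ref{sec:reduction}.
  Split the first $2Jq\le r/2$ vertices into $2J$ groups of size~$q$, one for each position, and identify each group with~$\F_q$.
  Let $D$ consist of the last $\lfloor r/4\rfloor$ vertices.
  By standard estimates, with probability $1-o(1)$,
  \begin{itemize}
  \item $H$ is a core;
  \item the edges inside each group form a rich family of pairs;
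  \item $H[D]$ is connected, and every vertex of $H$ has a neighbor in~$D$; and
  \item some edge $zz'$ has both ends outside $D$ and outside the groups.
  \end{itemize}
  Fix such an~$H$.
  At each position, use the families of Lemma~\ref{lem:curves} with $\ell=2$, where $\Gamma$ is the edge set of the corresponding group.
  Take $L$ from that lemma as well.

  We give every vertex of the constructed graph a \emph{role} in $V(H)$.
  A point $(x,y)$ of a plane has the role of vertex~$x$ in the group of its position.
  The two anchors of a test have roles $z$ and~$z'$.
  Each candidate receives one private vertex for each remaining role, and in particular for each role in~$D$.
  On each enlarged candidate we plant a copy of~$H$ according to the roles.
  Let $G$ be the union of the planted copies.

  We claim that every copy $H'$ of $H$ in $G$ is planted.
  The roles define a homomorphism from $G$ to~$H$.
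  Since $H$ is a core, its restriction to~$H'$ is an isomorphism.
  Thus $H'$ contains one private vertex for each role in~$D$.
  All neighbors of a private vertex belong to its own planted copy.
  As $D$ is connected and dominating, all vertices of $H'$ belong to one planted copy, and $H'$ is that copy.

  Two candidates sharing at most one point yield edge-disjoint copies, so the proof of Proposition~\ref{prop:completeness} applies.
  Conversely, edge-disjoint planted copies come from distinct tests, because $zz'\in E(H)$, and their curves in a common plane do not clash.
  These are the only properties of a packing used in Lemma~\ref{lem:opposed} and in the decoding.
  Hence the gap is again $\Omega(r^2/\log r)$, which is $\Omega(|E(H)|/\log|E(H)|)$.
\end{proof}

The theorem does not cover every $2$-connected pattern, so the characterization sought in~\cite{guruswami-lee} remains incomplete.
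For bipartite patterns, the difficulty is to rule out copies that were not planted.

\section{Lines vs.~Parabolas}\label{sec:limit}

In the line gadget with a universal vertex, two sets with different labels always conflict, and one witness per label suffices.
Parabolas with different labels conflict only half of the time, which is why Lemma~\ref{lem:parabolas} needs $L=\Theta(\log q)$ witnesses.
This number is exactly the loss in the gap $d/(64L)$.
No other choice of sets makes conflicts substantially more frequent.

\begin{proposition}\label{prop:half}
  Let $\mathcal A$ and $\mathcal B$ be two packings of $q$-sets, each with at least $m$ members.
  The fraction of pairs $(A,B)\in\mathcal A\times\mathcal B$ with $|A\cap B|\ge 2$ is at most $\frac12\left(1+\frac qm\right)$.
\end{proposition}
\begin{proof}
  For a point~$v$, let $a_v$ and $b_v$ be the fractions of the members of $\mathcal A$ and of $\mathcal B$ that contain~$v$.
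  The sum $\sum_v a_v^2$ is the expected intersection size of two independent uniform members of~$\mathcal A$, and hence is at most $1+q/m$.
  The same holds for $\sum_v b_v^2$.
  By the Cauchy--Schwarz inequality,
  \[
    \mathbb E\,|A\cap B|=\sum_v a_vb_v\le 1+\frac qm,
  \]
  and Markov's inequality finishes the proof.
\end{proof}

Thus a gadget in which different labels always conflict has at most $q$ sets for all but one of its labels, just as the line gadget does.
With $\Theta(q^2)$ sets per label, parabolas achieve asymptotically the largest possible conflict probability.
This limits one kind of gadget, and does not show that a better algorithm exists.
Whether the optimal ratio for $K_r$-Edge Packing is $\Theta(r^2)$, $\Theta(r^2/\log r)$, or in between remains open.

\end{document}
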